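# A short proof of the connectivity threshold for superpositions of Bernoulli random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ardickas and Bloznelis determined the connectivity threshold for a union of independent, randomly placed Bernoulli random graphs with random sizes and densities. We give a short, self-contained proof of their theorem. It rests on one inequality: given the sizes and densities, every cut is at least as likely to be crossed as in a corresponding Erdős–Rényi graph. The inequality has no error term and needs no moment condition, and it yields both halves of the theorem. The argument works under a weaker hypothesis and also gives the limiting probability in the critical window.

## 1. Introduction

### The model and the theorem

Let $n\ge4$ and $m=m(n)\ge 1$. Let $(X_{n,i},Q_{n,i})$, $1\le i\le m$, be independent random pairs in $\{0,\dots,n\}\times[0,1]$, not necessarily identically distributed. Given these pairs, generate $m$ independent *layers*. For layer $i$, choose a uniformly random $X_{n,i}$-element subset of $[n]$, and join each pair of its elements independently with probability $Q_{n,i}$. Let $G$ be the graph on $[n]$ formed by the edges of all layers.

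Put $h(x,q)=1-(1-q)^{x-1}$ for $x\ge2$, and $h(0,q)=h(1,q)=0$. A layer of size $x$ and density $q$ has an edge at a given vertex of $[n]$ with probability $xh(x,q)/n$.

Let $(X_n^*,Q_n^*)$ be the pair whose index is chosen uniformly from $[m]$, independently of everything else. Define

$$
Y_n=X_n^*\,h(X_n^*,Q_n^*),\qquad \kappa_n=\mathbf E Y_n,\qquad \lambda_n=\ln n-\frac mn\kappa_n .
$$

**Theorem 1** (Ardickas and Bloznelis [1]). *Let $n,m\to\infty$. Suppose that $(X_n^*,Q_n^*)$ converges in distribution to a pair $(X,Q)$ with $\mathbf E[Q\mathbf 1_{\{X\ge2\}}]>0$, and that*

$$
\mathbf E\bigl[Y_n\ln(1+X_n^*)\bigr]\to \mathbf E\bigl[Xh(X,Q)\ln(1+X)\bigr]<\infty .
$$

*Then $\mathbf P(G\text{ is connected})$ tends to $1$ if $\lambda_n\to-\infty$, and to $0$ if $\lambda_n\to+\infty$.*

### Previous work

When every layer is a single edge, this is essentially the theorem of Erdős and Rényi [6]. Layers that are cliques were treated by Godehardt, Jaworski and Rybarczyk [9] for bounded sizes, and by Bergman and Leskelä [3] under a second moment condition.

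Under the hypotheses of Theorem 1, Bloznelis, Marma and Vaicekauskas [5] showed that the limit is $\exp(-e^c)$ when $\lambda_n\to c\in\mathbb R$. They quote [1] for the zero–one law. Bloznelis [4] proved all three limits for general permutation-invariant layers, with $m/n\to\infty$ and $m=O(n\ln n)$, under analogous nondegeneracy and uniform integrability conditions.

For random layer sizes, the proofs in [1, 3, 4, 5] share one scheme. They first average the cut probabilities over the layer distribution. They then use one estimate, with remainder terms, for small sets and another for large sets. In [1] the sum over cuts is split at $n^\beta$, with $\beta$ tuned to the limit distribution, and the remainders are controlled by truncation after a reduction to $m=O(n\ln n)$. The proofs in [4, 5] add a third range, handled by enumerating spanning trees and assignments of their edges to layers. Each paper has a separate computation for joint isolation probabilities.

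### What is new

We condition on the sizes and densities and average last. A single inequality, Lemma 3, then covers every cut. As a result:

- the sum over cuts is bounded by one geometric series, with no ranges or remainder terms;
- the second moment of the number of isolated vertices comes from the same inequality, applied to two-element sets;
- no reduction to $m=O(n\ln n)$ is needed;
- the hypotheses enter only through one second moment bound, condition (C) below.

The proof gives the following stronger statement.

**Theorem 2.** *Suppose that, for some $\varepsilon_n\to0$ and all large $n$,*

$$
\mathbf E Y_n^2\le \varepsilon_n\,\frac{n}{\ln n}\,\mathbf E Y_n. \tag{C}
$$

*If $\lambda_n\to c\in[-\infty,+\infty]$, then $\mathbf P(G\text{ is connected})\to\exp(-e^c)$, read as $1$ for $c=-\infty$ and $0$ for $c=+\infty$.*

Condition (C) requires no limit distribution, and it allows $\kappa_n\to0$ or $\kappa_n\to\infty$. For example, it holds for arbitrary densities if all sizes are bounded by a sequence that is $o(n/\ln n)$. We do not treat the non-Bernoulli layers of [4].

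Sections 2–4 contain the complete proof of Theorem 1. Section 5 treats finite $c$ and is not needed for Theorem 1.

Several tools are borrowed, and we prove what we use. Turning a bounded size-bias coupling into a differential inequality for a generating function is the method of Ghosh and Goldstein [8] and of Arratia and Baxendale [2, Section 4]. The first and second moment framework is the classical one [6, 7]. The truncation at $\sqrt n$ in Section 4 also appears in [1, 4].

## 2. The cut inequality

Call $S\subset[n]$ *closed* in a graph if no edge joins $S$ to $[n]\setminus S$.

**Lemma 3.** *Consider one layer of fixed size $x$ and density $q$, and put $p=xh(x,q)/n$. For every $S\subset[n]$ of size $r$, where $1\le r\le n-1$,*

$$
\mathbf P(S\text{ is closed in the layer})\le\exp\Bigl(-p\,\frac{r(n-r)}{n-1}\Bigr).
$$

*Proof.* Assume $x\ge2$, since otherwise $p=0$. Let $V$ be the vertex set of the layer. The number of its pairs that cross the cut is

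$$
M(V)=|V\cap S|\,\bigl(x-|V\cap S|\bigr)=\sum_{a\in S,\ b\notin S}\mathbf 1_{\{a,b\in V\}}.
$$

The probability in question is $f(1-q)$, where $f$ is the polynomial $f(u)=\mathbf E\,u^{M(V)}$.

Fix $a\in S$ and $b\notin S$, and force them into $V$ in two steps.

1. If $a$ is absent, put it in place of a uniformly chosen element.
2. If $b$ is now absent, put it in place of a uniformly chosen element other than $a$.

The resulting $x$-set $V^{ab}$ contains $a$ and $b$, and its law is invariant under all permutations fixing $a$ and $b$. It therefore has the law of $V$ conditioned on $a,b\in V$.

The first step changes the number of elements in $S$ by $0$ or $+1$, and the second by $0$ or $-1$. So this number changes by at most one in total. Consecutive values of $j(x-j)$, $0\le j\le x$, differ by at most $x-1$. Hence

$$
M(V^{ab})\le M(V)+x-1.
$$

Put $\mu=\dfrac{x\,r(n-r)}{n(n-1)}$. For $0<u\le1$ we obtain

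$$
f'(u)=\mathbf E\bigl[M(V)\,u^{M(V)-1}\bigr]
=\sum_{a\in S,\ b\notin S}\frac{x(x-1)}{n(n-1)}\,\mathbf E\,u^{M(V^{ab})-1}
\ \ge\ \mu\,(x-1)\,u^{x-2}f(u).
$$

Thus $f(u)\exp(-\mu u^{x-1})$ is nondecreasing on $[0,1]$. Since $f(1)=1$, comparing $u=1-q$ with $u=1$ gives $f(1-q)\le e^{-\mu h(x,q)}$, which is the claim. ∎

## 3. Fixed sizes and densities

In this section the layers have nonrandom parameters $(x_i,q_i)$. Put

$$
p_i=\frac{x_ih(x_i,q_i)}n\in[0,1],\qquad T=\sum_{i=1}^m p_i,\qquad D=\sum_{i=1}^m p_i^2,\qquad L=\ln n-T .
$$

By Lemma 3 and independence, a given $r$-set is closed in $G$ with probability at most $e^{-Tr(n-r)/(n-1)}$. This is exactly its probability of being closed in the Erdős–Rényi graph with edge probability $1-e^{-T/(n-1)}$. In particular, the expected number $B_r$ of closed $r$-sets in $G$ satisfies

$$
B_r\le\binom nr e^{-Tr(1-r/n)} . \tag{1}
$$

Write $y_+=\max(y,0)$.

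**Proposition 4.** *For all sizes and densities,*

$$
\frac{(1-D)_+^2}{e^{-L}+e^{4T/n}}\ \le\ \mathbf P(G\text{ is disconnected})\ \le\ 10\,e^{L/2}.
$$

*Proof. Upper bound.* Let $1\le r\le n/2$. Bernoulli's inequality, with exponent $2r/n\le1$, gives $n^{2r/n}\le1+2r\le3r$. Using $\binom nr\le(en/r)^r$, $e^{-T}=e^L/n$ and $e\sqrt3<5$ in (1), we get

$$
B_r\le\Bigl(\frac er\,n^{r/n}\,e^{L(1-r/n)}\Bigr)^r\le\Bigl(\frac5{\sqrt r}\,e^{L(1-r/n)}\Bigr)^r. \tag{2}
$$

Put $z=5e^{L/2}$. If $z\ge1/2$, there is nothing to prove. Otherwise $L<0$, so (2) gives $B_r\le z^r$. A disconnected graph has a nonempty closed set of size at most $n/2$. Hence

$$
\mathbf P(G\text{ is disconnected})\le\sum_{r\ge1}z^r\le2z .
$$

*Lower bound.* Let $N$ be the number of isolated vertices, so that $\mathbf EN=n\prod_i(1-p_i)$. For $0\le p\le1$ we have $e^{-p}(1-p^2)\le1-p\le e^{-p}$. Also $\prod_i(1-p_i^2)\ge(1-D)_+$. Therefore

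$$
e^L(1-D)_+\le\mathbf EN\le e^L. \tag{3}
$$

Two isolated vertices form a closed set, so (1) gives

$$
\mathbf EN^2\le \mathbf EN+2B_2\le e^L+e^{2L+4T/n}.
$$

By Cauchy–Schwarz, $(\mathbf EN)^2\le\mathbf P(N>0)\,\mathbf EN^2$. Since $G$ is disconnected when $N>0$, the lower bound follows. ∎

## 4. Proof of Theorem 1

### Step 1: condition (C) implies the zero–one law

Apply Proposition 4 conditionally on all the pairs $(X_{n,i},Q_{n,i})$. The $p_i$ are now independent random variables, with $\mathbf ET=m\kappa_n/n$ and $\mathbf EL=\lambda_n$. By (C),

$$
\operatorname{Var}L\le\mathbf ED=\frac m{n^2}\,\mathbf EY_n^2\le\varepsilon_n\frac{\mathbf ET}{\ln n}=\varepsilon_n\Bigl(1-\frac{\lambda_n}{\ln n}\Bigr). \tag{4}
$$

If $|\lambda_n|\to\infty$, Chebyshev's inequality therefore gives $L/\lambda_n\to1$ in probability.

If $\lambda_n\to-\infty$, then $L\to-\infty$ in probability. The upper bound in Proposition 4 tends to $0$ in probability.

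If $\lambda_n\to+\infty$, then $L\to+\infty$ in probability. For large $n$ we also have $\mathbf ED\le\varepsilon_n$ and $\mathbf ET\le\ln n$, so $D$ and $T/n$ tend to $0$ in probability. The lower bound in Proposition 4 tends to $1$ in probability.

Conditional probabilities lie in $[0,1]$, so in both cases their expectations have the same limit. This proves Theorem 2 for $c=\pm\infty$.

### Step 2: the hypotheses of Theorem 1 imply (C)

Put $Z_n=Y_n\ln(1+X_n^*)$ and $Z=Xh(X,Q)\ln(1+X)$. Since $h$ is continuous on $\{0,1,\dots\}\times[0,1]$, we have $Z_n\to Z$ in distribution. Let $\delta_n=\mathbf E[Z_n\mathbf 1_{\{Z_n>\sqrt n\}}]$. For fixed $K>0$ and $\sqrt n\ge2K$,

$$
\delta_n\le2\,\mathbf E(Z_n-K)_+=2\,\mathbf EZ_n-2\,\mathbf E\min(Z_n,K)\longrightarrow2\,\mathbf E(Z-K)_+ .
$$

As $\mathbf EZ<\infty$, letting $K\to\infty$ shows that $\delta_n\to0$.

If $Y_n>\sqrt n$, then $X_n^*>\sqrt n$, and so $\ln(1+X_n^*)\ge\max(1,\tfrac12\ln n)$. In that case $Z_n>\sqrt n$ and $Y_n^2\le nY_n\le2nZ_n/\ln n$. Otherwise $Y_n^2\le\sqrt n\,Y_n$. Hence

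$$
\mathbf EY_n^2\le\sqrt n\,\kappa_n+\frac{2n}{\ln n}\,\delta_n .
$$

Finally, $h(x,q)\ge q$ for $x\ge2$, so

$$
\kappa_n\ge\mathbf E\bigl[Q_n^*\mathbf 1_{\{X_n^*\ge2\}}\bigr]\to\mathbf E\bigl[Q\mathbf 1_{\{X\ge2\}}\bigr]>0 .
$$

Thus (C) holds with $\varepsilon_n=(\ln n)/\sqrt n+2\delta_n/\kappa_n\to0$. Theorem 1 is proved. ∎

## 5. The critical window

It remains to prove Theorem 2 for $c\in\mathbb R$.

First take any sequence of nonrandom parameter lists with $L\to c$ and $D\to0$. Let $A_r=\mathbf E\binom Nr$ be the expected number of $r$-sets consisting of isolated vertices. Such sets are closed, so $A_r\le B_r$.

Fix $r$. For large $n$ we have $rp_i\le r\sqrt D\le1$ for every $i$. By the union bound, layer $i$ has no edge meeting a given $r$-set with probability at least $1-rp_i$. Applying the estimates that led to (3) with $rp_i$ in place of $p_i$, and using (1), we find

$$
\binom nr e^{-rT}(1-r^2D)\ \le\ A_r\ \le\ B_r\ \le\ \binom nr e^{-rT}e^{r^2T/n}.
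$$

Both outer expressions tend to $e^{rc}/r!$, and hence so do $A_r$ and $B_r$. The Bonferroni inequalities now give

$$
\mathbf P(N=0)\to\sum_{r\ge0}\frac{(-1)^re^{rc}}{r!}=\exp(-e^c).
$$

If $G$ is disconnected and $N=0$, then $G$ has a closed set of size at most $n/2$ that contains a non-isolated vertex. Therefore

$$
0\le\mathbf P(N=0)-\mathbf P(G\text{ is connected})\le\sum_{1\le r\le n/2}(B_r-A_r).
$$

Each term tends to $0$. By (2), for large $n$ the terms are dominated by the summable sequence $(5e^{|c|+1}/\sqrt r)^r$. So the sum tends to $0$, and $\mathbf P(G\text{ is connected})\to\exp(-e^c)$.

Now let the parameters be random, with (C) holding and $\lambda_n\to c$. By (4), $L\to c$ and $D\to0$ in probability. Choose $\eta_n\to0$ such that $\mathbf P(|L-c|+D\le\eta_n)\to1$. The limit above holds along every sequence of parameter lists satisfying $|L-c|+D\le\eta_n$, so it holds uniformly over such lists. Averaging over the parameters completes the proof of Theorem 2. ∎
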